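\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[An exact integrality criterion]{An exact integrality criterion for a family of discrete equations with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Svinin's equations $R_N$, $N\geq4$, form a family with the Laurent property that begins with Somos-4 and Somos-5. Their invariants have been used to give sufficient conditions for integrality in low orders.

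We give a necessary and sufficient condition for every $N$: a sequence with rational data consists of integers if and only if its terms in an explicit finite range are integers. The only data not covered are those for which the spectral curve is singular and, in addition, some parameter or invariant is not an integer. For odd $N$ and integer parameters and invariants, we also show that every rational solution without zeros becomes an integer sequence after a gauge transformation.
\end{abstract}

\maketitle

\section*{Introduction}

The Somos-4 and Somos-5 equations
\[
t_nt_{n+4}=\alpha_0t_{n+2}^2+\alpha_1t_{n+1}t_{n+3},\qquad
t_nt_{n+5}=\alpha_0t_{n+2}t_{n+3}+\alpha_1t_{n+1}t_{n+4}
\]
call for a division at each step. Nevertheless, unit coefficients and initial values produce only integers \cite{Gale}. Fomin and Zelevinsky \cite{FZ} traced this to the Laurent property. That explanation works when the initial values are $\pm1$. For other data the denominators may or may not cancel, and a priori infinitely many terms have to be inspected.

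Svinin \cite{Sv1} placed these two equations at the start of an infinite family. Put
\[
u_n=\frac{t_nt_{n+3}}{t_{n+1}t_{n+2}},
\]
and let $T^k_s(n)$ be the sum of all products of $k$ of the variables $u_n,\ldots,u_{n+k+s-2}$ in which no two indices are equal or adjacent. For $g\geq1$, the equation $R_{2g+3}$ is
\begin{equation}\label{odd}
u_nu_{n+1}\cdots u_{n+2g}=\sum_{j=0}^g\alpha_jT^j_{2g-j}(n+1),
\end{equation}
and the equation $R_{2g+2}$ is
\begin{equation}\label{even}
u_nu_{n+1}\cdots u_{n+2g-1}=\sum_{j=0}^{g-1}\hat\alpha_jT^j_{2g-1-j}(n+1)+\hat\alpha_g\frac{t_{n+1}t_{n+2g+1}}{t_{n+2}t_{n+2g}}.
\end{equation}
The following theorem is due to Svinin \cite{Sv1} for odd $N$ and to Tang \cite{Tang} for even $N$.

\begin{theorem}\label{laurent}
Each term $t_n$, $n\in\Z$, defined by $R_N$ is a Laurent polynomial in $t_0,\ldots,t_{N-1}$ whose coefficients are integer polynomials in the parameters.
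\end{theorem}

\begin{definition}
An \emph{$R_N$-sequence with rational data} is obtained by evaluating these polynomials at rational parameters and nonzero rational initial values. Other terms may vanish. It is an \emph{integer sequence} if $t_n\in\Z$ for all $n\in\Z$.
\end{definition}

In \cite{Sv2}, Svinin constructed explicit invariants $H_1,\ldots,H_g$ of $R_{2g+3}$ and applied them to integrality for $g=1,2$. In these two cases the sequence is an integer one if the parameters, the invariants and the initial values are integers and the three central initial values are $\pm1$. The underlying strong Laurent properties are proved in \cite{Sv3} for $g=1$ and by Hone, Roberts and Vanhaecke \cite{HRV} for $g=2$. An analogue for all $g$ is announced in \cite[Remark 3.7]{Sv2}. Earlier, Hone and Swart \cite{HS} found broader conditions for Somos-4 and Somos-5. These admit some non-integer invariants, and one of them involves coprimality among eight consecutive terms. All of these conditions are sufficient but not necessary.

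Our purpose is to replace them by a necessary and sufficient condition, valid in every order (Theorems \ref{main} and \ref{evenorder}). Write $N=2g+2$ or $N=2g+3$, and let $t_0,t_1$ be integers in which every prime occurs with exponent at most $e$. If the parameters and invariants are integers, then
\[
(t_n)\text{ is an integer sequence}\iff t_n\in\Z\text{ for }-2W(e+1)\leq n\leq2W(e+1)+1,
\]
where $W=g+1$. For arbitrary rational data with a nonsingular spectral curve, the same holds with a larger explicit $W$. When the parameters are coprime integers and the invariants are integers, we also obtain a test whose length depends on $g$ alone. The reason behind these results is a minimum principle: among terms of one parity, a local minimum of the $p$-adic valuation is a global one.

The algebraic tools are mostly known. We use commuting difference operators \cite{vMM}, and Hankel determinants of continued fractions on hyperelliptic curves as in \cite{Hone,HRV,CL}. The passage from an integral Lax matrix to integral Hankel determinants is the idea of \cite{HRV,Sv3}. What we add is the converse passage, by a scaling argument modelled on Hilbert's null cone, and a periodicity theorem for Newton polygons. Valuations in hyperelliptic continued fractions were studied from another angle by Merkert \cite{Merkert}. Valuations with a quadratic and a periodic part are familiar for elliptic divisibility sequences \cite{Stange}.

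Section \ref{s1} identifies the invariants with the trace of an operator, and Section \ref{s2} builds Lax matrices from this operator. The criterion is proved in Section \ref{s3}. Section \ref{s4} constructs integer sequences and discusses $g=1,2$. Even orders are treated in Section \ref{s5}.

\section{Invariants as the trace of an operator}\label{s1}

In this section and the next, $(t_n)$ is a solution of \eqref{odd} in a field $\K$ and has no zero terms.

\subsection{Discrete polynomials $T_{n,m}$ and $P_{n,m}$}

Put $T_{n,n}=0$ and, for $m>n$,
\[
T_{n,m}(z)=\sum_{0\leq2k<m-n}T^k_{m-n-1-k}(n+1)\,z^{m-n-1-2k},\qquad U_{n,m}=u_n\cdots u_{m-1}.
\]
Separating the products that contain the last or the first variable gives, for $m>n$,
\begin{equation}\label{T}
T_{n,m+1}=zT_{n,m}+u_{m-1}T_{n,m-1},\qquad T_{n-1,m}=zT_{n,m}+u_nT_{n+1,m}.
\end{equation}
Define a linear functional $\ell$ on $\K[z]$ by $\ell(z^{2g-2j})=\alpha_j$ for $0\leq j\leq g$, and by zero on all other powers. Set
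\[
y_{n,m}=\ell(T_{n,m})/U_{n,m}\quad\text{if }0<m-n\leq2g+1,\qquad y_{n,m}=0\quad\text{otherwise}.
\]
Then $y_{n,m}=0$ for even $m-n$, and \eqref{odd} reads $y_{n,n+2g+1}=1$.

The polynomial $P_{n,m}=T_{n-1,m}+u_{m-1}T_{n,m-1}$ is monic of degree $m-n$. Its coefficients are the sums of products of cyclically non-adjacent variables among $u_n,\ldots,u_{m-1}$, that is, the polynomials $P^k_s(n)$ of \cite{Sv2}. Put
\begin{equation}\label{H}
H(z)=\sum_{s=0}^gH_sz^{2g+1-2s}=P_{n,n+2g+1}+\sum_{j=1}^gy_{n+j,n+2g+1-j}\,P_{n+j,n+2g+1-j}.
\end{equation}
Thus $H_0=1$. Term by term, $H_s$ is the quantity $\tilde K_{g,s}/K$ of \cite[Theorem 2.8]{Sv2}, and so it is the invariant $H_s$ of \cite[Theorem 2.12]{Sv2}. Taking $n=0$ shows that it is a Laurent polynomial in the data. With $\lambda=z^2$, we define
\[
h(\lambda)=\frac{H(z)}z,\qquad G(\lambda)=\sum_{0\leq s\leq j\leq g}\alpha_jH_s\lambda^{j-s},\qquad\Delta(\lambda)=\lambda^2h^2+4\lambda G.
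\]
The spectral curve is $\eta^2-\lambda h\eta-\lambda G=0$. In characteristic zero it is nonsingular exactly when $\Delta$ has no multiple root.

We use two transformations. The gauge $t_n\mapsto AB^{\lfloor n/2\rfloor}t_n$ preserves all $u_n$. The scaling
\begin{equation}\label{scale}
t_n\mapsto q^{\lfloor n^2/4\rfloor}t_n\quad\text{gives}\quad u_n\mapsto qu_n,\quad\alpha_j\mapsto q^{2g+1-j}\alpha_j,\quad H_s\mapsto q^sH_s.
\end{equation}

\subsection{Two commuting operators}

Let $V$ be the vector space with basis $\e_n$, $n\in\Z$. Define
\[
J\e_n=\e_{n+1}-u_{n-1}\e_{n-1},\qquad Y\e_n=\sum_my_{n,m}\e_m.
\]
When $z$ acts as $J$, the space $V$ is a free $\K[z]$-module with basis $\e_{n-1},\e_n$, and
\begin{equation}\label{basis}
\e_m=T_{n-1,m}\e_n+u_{n-1}T_{n,m}\e_{n-1},\qquad m\geq n.
\end{equation}

\begin{lemma}
The operators $J$ and $Y$ commute.
\end{lemma}

\begin{proof}
The coefficients of $\e_m$ in $JY\e_n$ and in $YJ\e_n$ are
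\[
y_{n,m-1}-u_my_{n,m+1}\quad\text{and}\quad y_{n+1,m}-u_{n-1}y_{n-1,m}.
\]
Both vanish unless $m-n\in\{0,2,\ldots,2g+2\}$. Both equal $-\alpha_g$ for $m=n$, and both equal $1$ for $m=n+2g+2$. In the remaining cases both equal $-\ell(zT_{n,m})/U_{n,m}$, by \eqref{T}.
\end{proof}

So $Y$ is $\K[z]$-linear. Define $\K[z]$-linear maps $\phi,\psi:V\to\K((z^{-1}))$ through their values $\phi_n,\psi_n$ on $\e_n$, by $\phi_0=\psi_0=1$ and
\[
\frac{\phi_{n+1}}{\phi_n}=\cfrac{-u_n}{z+\cfrac{u_{n+1}}{z+\cdots}},\qquad
\frac{\psi_{n+1}}{\psi_n}=z+\cfrac{u_{n-1}}{z+\cfrac{u_{n-2}}{z+\cdots}}.
\]
Then $\deg\phi_n=-n$ and $\deg\psi_n=n$. Every $\K[z]$-linear map $V\to\K((z^{-1}))$ is a combination of these two. Now $\deg\phi(Y\e_n)\leq-n-1$ and $\deg\psi(Y\e_n)=n+2g+1$. Letting $n\to+\infty$ in the first relation and $n\to-\infty$ in the second, we find
\[
\phi\circ Y=y_-\phi,\qquad\psi\circ Y=y_+\psi,
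\]
where $y_-=O(z^{-1})$ and $y_+=z^{2g+1}+\cdots$ are odd series. These are the eigenvalues of $Y$.

\begin{proposition}\label{trace}
As an endomorphism of a free $\K[z]$-module, $Y$ has trace $H(z)$ and determinant $-G(z^2)$. In particular, \eqref{H} does not depend on $n$.
\end{proposition}

\begin{proof}
Let $\Theta=y_++y_-$ be the trace. The series $\psi(\Theta(J)\e_n-Y\e_n)=y_-\psi_n$ has degree less than $n$. Hence, for $m>n$, the coefficient of $\e_m$ in $\Theta(J)\e_n$ is $y_{n,m}$.

Next let $r=m-n$ be odd and positive, and let $n'<m'$ satisfy $n'+m'=n+m$. We claim that the coefficient of $\e_{m'}$ in $P_{n,m}(J)\e_{n'}$ is $1$ if $n'=n$ and $0$ otherwise. For $n'<n$ this follows from $\deg P_{n,m}=r$. For $n'\geq n$, a walk of at most $r$ unit steps from $n'$ to $m'$ stays in $[n,m]$. So only $u_n,\ldots,u_{m-1}$ occur, and we may assume that $u$ has period $r$. The shift $S:\e_i\mapsto\e_{i+r}$ is then a $\K[z]$-automorphism. Its determinant is a constant, and its trace is $P_{n,m}$ by \eqref{basis}. Thus $P_{n,m}(J)=S+(\det S)S^{-1}$, which proves the claim. (This identity is the ``magic formula'' for periodic Jacobi matrices \cite{DKS}.)

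Expand the odd polynomial $\Theta$ in the basis $P_{n+j,n+2g+1-j}$, $0\leq j\leq g$. By the claim, the coefficients are $y_{n+j,n+2g+1-j}$. Therefore $\Theta=H$.

For the determinant, put $\sigma_n=1$ and $\sigma_m=(-1)^{m-n}\phi_m/(U_{n,m}\phi_n)$ for $m>n$. Then $\deg\sigma_m=n-m$ and $z\sigma_m=\sigma_{m-1}-u_m\sigma_{m+1}$. Together with \eqref{T}, this makes the following sum telescope:
\[
(z-\zeta)\sum_{m>n}\sigma_m(z)T_{n,m}(\zeta)=1.
\]
Divide by $z-\zeta$ and apply $\ell$ in the variable $\zeta$. The terms with $m-n\leq2g+1$ add up to $-y_-$, so
\[
y_-=-\sum_{j=0}^g\alpha_jz^{-2(g-j)-1}+O(z^{-2g-3}).
\]
The determinant $y_-(H-y_-)$ is a polynomial. It therefore equals the polynomial part of $y_-H$, which is $-G(z^2)$.
\end{proof}

\section{Lax matrices and Hankel determinants}\label{s2}

\subsection{Terms of one parity}

Applying $J$ twice gives
\begin{equation}\label{toda}
\e_{m+2}=(\lambda+u_{m-1}+u_m)\e_m-\omega_m\e_{m-2},\qquad\omega_m=u_{m-2}u_{m-1}=\frac{t_{m-2}t_{m+2}}{t_m^2}.
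\end{equation}
So the vectors $\e_{n+2k}$, $k\in\Z$, span a free $\K[\lambda]$-module with basis $\e_n$ and $\e_n'=(t_{n-2}/t_n)\e_{n-2}$. For $k\geq0$ we have
\begin{equation}\label{pi}
\e_{n+2k}=\pi_k(\lambda)\e_n-\pi_k^*(\lambda)\e_n',
\end{equation}
with $\pi_k$ monic of degree $k$ and $\deg\pi_k^*<k$.

The vector $JY\e_n$ equals $\e_{n+2g+2}$ plus a combination of $\e_n,\e_{n+2},\ldots,\e_{n+2g}$. Hence $JY\e_n=a\e_n-b\e_n'$ and $JY\e_n'=c\e_n+d\e_n'$, where
\begin{equation}\label{shape}
L_n=\begin{pmatrix}a&-b\\c&d\end{pmatrix},\quad a\text{ is monic of degree }g+1,\quad\deg b,\deg c\leq g,\quad\deg d<g.
\end{equation}
We write $a_n,b_n,c_n,d_n$ when the index matters. By homogeneity, the scaling \eqref{scale} replaces $a_n(\lambda)$ by $q^{g+1}a_n(\lambda/q)$.

Put $f^+=\phi(\e_n)/\phi(\e_n')$ and $f^-=\psi(\e_n')/\psi(\e_n)$. The columns $(f^+,1)^T$ and $(1,f^-)^T$ are eigenvectors of $L_n$ with eigenvalues $zy_-$ and $zy_+$. By Proposition \ref{trace},
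\begin{equation}\label{char}
a+d=\lambda h,\qquad ad+bc=-\lambda G,
\end{equation}
and the eigenvector equations give
\begin{equation}\label{quad}
(a-d)f^+=b+c(f^+)^2,\qquad(a-d)f^-=c+b(f^-)^2.
\end{equation}
For any matrix of the form \eqref{shape}, equations \eqref{quad} have unique solutions in $\lambda^{-1}\K[[\lambda^{-1}]]$. Their coefficients are found one after another, and they are integer polynomials in the coefficients of $a,b,c,d$.

For $f=\sum_{i\geq0}\mu_i\lambda^{-i-1}$, put $D_k(f)=\det(\mu_{i+j})_{0\leq i,j<k}$ and $D_0(f)=1$.

\begin{lemma}\label{hankel}
For $k\geq0$ we have $D_k(f^\pm)=t_{n\pm2k}/t_n$.
\end{lemma}

\begin{proof}
Relation \eqref{toda} gives
\[
f^+=\cfrac{t_{n+2}/t_n}{\lambda+u_{n-1}+u_n-\cfrac{\omega_{n+2}}{\lambda+u_{n+1}+u_{n+2}-\cdots}}.
\]
It gives the same fraction for $f^-$, with the sequence reflected by $t_m\mapsto t_{2n-m}$. A fraction of this kind with numerators $\mu_0,x_1,x_2,\ldots$ has $D_k=\mu_0^kx_1^{k-1}\cdots x_{k-1}$ \cite[Theorem 11]{Kr}. Here the product telescopes to the stated value.
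\end{proof}

\subsection{Terms of the opposite parity}

The $\K$-linear functional $\chi(\e_m)=t_{m+1}/t_m$ satisfies $\chi\circ J=0$.

\begin{lemma}\label{opposite}
Each term $t_{n\pm(2k+1)}$, $k\geq0$, is a linear combination of $t_{n+1}$ and $t_{n-1}$ whose coefficients are universal integer polynomials in the coefficients of $f^\pm$. Moreover, for some $\gamma\in\K$,
\begin{equation}\label{zero}
a(0)=-d(0)=\gamma t_{n+1}t_{n-1},\qquad b(0)=\gamma t_{n+1}^2,\qquad c(0)=\gamma t_{n-1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\phi$ to \eqref{pi} gives $\pi_kf^+-\pi_k^*=O(\lambda^{-k-1})$. So $\pi_k^*$ is the polynomial part of $\pi_kf^+$, and the lower coefficients of $\pi_k$ solve a linear system with determinant $D_k=D_k(f^+)$. By Cramer's rule, the coefficients of $D_k\pi_k$ and $D_k\pi_k^*$ are integer polynomials in those of $f^+$. Applying $\chi$ to \eqref{pi} gives
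\[
t_{n+2k+1}=D_k\pi_k(0)\,t_{n+1}-D_k\pi_k^*(0)\,t_{n-1}.
\]
This argument does not use \eqref{odd}, so the terms $t_{n-2k-1}$ follow by reflection. Finally, $\chi\circ JY=0$ shows that the traceless matrix $L_n(0)$ annihilates $(t_{n+1},t_{n-1})^T$. This is \eqref{zero}.
\end{proof}

\section{The criterion for integrality}\label{s3}

Fix a prime $p$. Let $v$ be the valuation of $\Cp$ with $v(p)=1$. A number is \emph{integral} if $v\geq0$, and a polynomial, series or matrix is integral if all its coefficients are. A bar denotes reduction modulo the maximal ideal. For a polynomial, $v$ is the least valuation of a coefficient. It is additive on products by Gauss's lemma.

\subsection{Integral invariants}

\begin{lemma}\label{cone}
Let $L$ be a matrix over $\Cp[\lambda]$ of the form \eqref{shape}, and define $f^\pm$ by \eqref{quad}.
\begin{enumerate}
\item[(i)] If $L$ is integral, so are $f^\pm$. In this case $\bar b=0$ if and only if $D_k(\bar f^+)=0$ for $1\leq k\leq g+1$. The same holds for $c$ and $f^-$.
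\item[(ii)] Suppose that \eqref{char} holds with integral $h$ and $G$, and that $D_k(f^\pm)$ are integral for $1\leq k\leq g+1$. Then $L$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion was noted after \eqref{quad}. If $\bar b=0$, then $\bar f^+=0$ by uniqueness. For the converse, observe that if $\mu_{k-1}$ is the first nonzero coefficient of a series, then $D_k=\pm\mu_{k-1}^k\neq0$. So the vanishing of the determinants gives $\bar f^+=O(\lambda^{-g-2})$. By \eqref{quad}, the polynomial $\bar b$ is then $O(\lambda^{-1})$, and so it is zero.

(ii) Suppose that $L$ is not integral. Replace each entry $x(\lambda)$ by $\rho^{g+1}x(\lambda/\rho)$, where $v(\rho)>0$ is the least value for which all four become integral. By minimality, the new reduction is not $\operatorname{diag}(\lambda^{g+1},0)$.

The new series are $f^\pm(\lambda/\rho)$, with determinants $\rho^{k^2}D_k(f^\pm)$. These reduce to zero for $1\leq k\leq g+1$, so $\bar b=\bar c=0$ by (i). Since $h$ and $G$ are integral, \eqref{char} now gives $\bar a+\bar d=\lambda^{g+1}$ and $\bar a\bar d=0$. Hence $\bar d=0$ and $\bar a=\lambda^{g+1}$, a contradiction.
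\end{proof}

In the rest of this subsection, $(t_n)$ is a solution of \eqref{odd} in $\Cp$ without zero terms, and all $\alpha_j$ and $H_s$ are integral. Call an index $n$ \emph{regular} if $a_n$ is integral. Then $d_n$ and $b_nc_n$ are integral by \eqref{char}, so $-v(c_n)\leq v(b_n)$. Both valuations are finite, because $f^\pm\neq0$.

\begin{proposition}\label{support}
For $n\in\Z$ and $\beta\in\Q$, consider the inequalities
\begin{equation}\label{line}
v(t_{n+2k})\geq v(t_n)+\beta k.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{line} holds for $|k|\leq g+1$;
\item[(b)] \eqref{line} holds for all $k\in\Z$;
\item[(c)] $n$ is regular and $-v(c_n)\leq\beta\leq v(b_n)$.
\end{enumerate}
Under these conditions, equality holds for some $1\leq k\leq g+1$ if and only if $\beta=v(b_n)$. It holds for some $-g-1\leq k\leq-1$ if and only if $\beta=-v(c_n)$. If some $\alpha_j$ is a unit, then $v(b_n)=-v(c_n)$ for every regular $n$.
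\end{proposition}

\begin{proof}
Choose $B$ with $v(B)=-\beta$, and replace $b,c$ in $L_n$ by $Bb,c/B$. The new matrix $L_n^B$ satisfies \eqref{shape} and \eqref{char}. Its series are $Bf^+$ and $f^-/B$, and their determinants are $B^{\pm k}t_{n\pm2k}/t_n$ by Lemma \ref{hankel}. Thus \eqref{line} says that these determinants are integral, while (c) says that $L_n^B$ is integral. Lemma \ref{cone} gives (a)$\Rightarrow$(c)$\Rightarrow$(b) and the statements about equality. The implication (b)$\Rightarrow$(a) is trivial.

Suppose that $n$ is regular and $v(b_n)+v(c_n)>0$. Then $\bar a\bar d=-\lambda\bar G$ has degree at most $g+1$, so $\bar d$ is a constant. Setting $\lambda=0$ in \eqref{char} gives $\bar d^{\,2}=0$. Hence $\bar G=0$. The coefficients of $G$ depend unitriangularly on the $\alpha_j$, so all $\bar\alpha_j$ vanish.
\end{proof}

Let $n$ be regular, and let $\nu$ be the greatest convex function with $\nu(k)\leq v(t_{n+2k})$ for all $k\in\Z$. We call it the \emph{Newton polygon}. Apply Proposition \ref{support} repeatedly, with $\beta=v(b)$ to move right and $\beta=-v(c)$ to move left. This yields the following description.

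\begin{itemize}
\item We have $\nu(k)=v(t_{n+2k})$ exactly when $n+2k$ is regular.
\item Such $k$ continue in both directions with gaps at most $g+1$, and $\nu$ is linear between consecutive ones.
\item If the data lie in $\Q_p$, the slopes of $\nu$ are integers.
\end{itemize}

\subsection{Periodicity of the Newton polygon}

To treat non-integral invariants we shall make them integral by \eqref{scale}. This leads to the case $\bar G=0$, which we now study over $\Z_p$.

Fix $j\geq1$ and put $\mathcal A=(\Z/p^j)[\lambda]$ and $\Lambda=(\Z/p^j)((\lambda^{-1}))$. For $f\in\lambda^{-1}\Z_p[[\lambda^{-1}]]$, let $M(f)=\mathcal A+\mathcal Af\subset\Lambda$. Let $l_j(f)$ be the length of $M(f)/\mathcal A$ as a $\Z_p$-module.

\begin{lemma}\label{length}
If $l_j(f)$ is finite, then $l_j(f)=\max_{k\geq0}\big(jk-v(D_k(f))\big)$.
\end{lemma}

\begin{proof}
The module $C=M(f)/\mathcal A$ is the column span of the infinite Hankel matrix of $f$ modulo $p^j$, the class of $\lambda^if$ being column $i$. Let the leading $k\times k$ block have elementary divisors $p^{s_1},\ldots,p^{s_k}$, where $s_i=\infty$ is allowed. Its column span modulo $p^j$ is a subquotient of $C$, of length
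\[
\sum_i\max(j-s_i,0)\geq jk-v(D_k(f)).
\]
This proves one inequality.

Now take $k=\dim C/pC$. Since $C/pC$ is a cyclic $\mathbb F_p[\lambda]$-module, the first $k$ columns span it. By Nakayama's lemma they span $C$. By symmetry the first $k$ rows span all rows, so truncation to the first $k$ entries is injective on $C$. Thus $C$ is isomorphic to the column span of the block. As $C$ needs $k$ generators, all $s_i$ are less than $j$, and equality holds.
\end{proof}

\begin{lemma}\label{close}
Let $L,L'$ be matrices over $\Z_p[\lambda]$ that satisfy \eqref{shape} and \eqref{char} with the same $h$ and $G$. Suppose that $\bar G=0$, that the discriminant $\delta$ of $\Delta$ is nonzero, and that $L\equiv L'\pmod{p\delta}$. Then their series satisfy $l_j(f^\pm)=l_j(f'^\pm)<\infty$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We first prove finiteness. The eigenvalue $\eta=cf^++d$ has degree less than $g$ and satisfies
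\[
\eta=(\eta^2-\lambda G)/(\lambda h).
\]
Hence $\bar\eta=0$. Consequently, a congruence for $\eta$ modulo $p^i$ determines $\eta^2$ modulo $p^{i+1}$. By induction, $\eta$ is congruent modulo $p^j$ to a rational function with monic denominator. The same is then true of $f^+=b/(a-\eta)$ and $f^-=c/(a-\eta)$, because $1/(a-\eta)\equiv\sum_{i<j}\eta^i/a^{i+1}$. So $l_j(f^\pm)$ is finite, and likewise $l_j(f'^\pm)$.

Next, $\Delta=(a-d)^2-4bc$ and its derivative lie in the ideal of $\Z_p[\lambda]$ generated by $a-d$, $b$ and $c$. So does their resultant $\pm\delta$. Hence there is a traceless matrix $X$ over $\Z_p[\lambda]$ with $\tr(LX)=\delta$. Put
\[
\Phi=\delta^{-1}(LX-X\adj L').
\]
Since $LX-X\adj L=LX+\adj(LX)=\delta I$, the matrix $\Phi$ is integral and $\Phi\equiv I\pmod p$. The matrices $L$ and $L'$ have the same characteristic polynomial, so the Cayley--Hamilton theorem gives $L\Phi=\Phi L'$. Therefore
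\[
\Phi\binom{f'^+}1=\xi\binom{f^+}1,\qquad\xi=\Phi_{21}f'^++\Phi_{22}\equiv1\pmod p.
\]
As $\Phi$ is invertible over $\mathcal A$, we get $M(f'^+)=\xi M(f^+)$.

For a submodule $M\subset\Lambda$ and $0\leq i<j$, let $\gr_iM$ be the image of $M\cap p^i\Lambda$ in $p^i\Lambda/p^{i+1}\Lambda=\mathbb F_p((\lambda^{-1}))$. Then
\[
l_j(f)=\sum_{i<j}\dim\big(\gr_iM(f)/\mathbb F_p[\lambda]\big).
\]
Multiplication by the unit $\xi\equiv1$ does not change any $\gr_i$. So $l_j(f'^+)=l_j(f^+)$. The proof for $f^-$ is the same.
\end{proof}

\begin{proposition}\label{period}
Let $(t_n)$ be a solution in $\Q_p$ without zero terms, with integral parameters and invariants. Suppose that $\bar G=0$, that the discriminant $\delta$ of $\Delta$ is nonzero, and that $n$ is regular. Then $\nu(k+r)-\nu(k)$ is an affine function of $k$ for some integer $r$ with
\[
1\leq r\leq(g+1)\,p^{(3g+3)(v(\delta)+1)}.
\]
\end{proposition}

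\begin{proof}
To each regular index attach the integral matrix $L^B$ with $B=p^{-v(b)}$. Such a matrix is determined by the $3g+3$ free coefficients of $a,b,c$. By the pigeonhole principle, there are regular indices $n+2k_1$ and $n+2k_2$ whose matrices are congruent modulo $p\delta$, with $r=k_2-k_1$ in the stated range. Let $\beta_1,\beta_2$ be the two values of $v(b)$, and put
\[
\nu_i(k)=\nu(k_i+k)-\nu(k_i)-\beta_ik.
\]
For $k\geq0$, the function $\nu_i(\pm k)$ is at most $v(D_k(f^\pm))$, computed for the $i$th matrix. Equality holds at $k=0$ and at all break points. By Lemmas \ref{length} and \ref{close}, for every $j\geq1$ and either sign the number
\[
\max_{k\geq0}\big(jk-\nu_i(\pm k)\big)
\]
is the same for $i=1$ and $i=2$. A convex function on $k\geq0$ that vanishes at $0$ and has nonnegative integer slopes is determined by these numbers, since they give its supporting lines. Hence $\nu_1=\nu_2$, which is the assertion.
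\end{proof}

\subsection{Main result}

Consider an $R_{2g+3}$-sequence with rational data; zero terms are now allowed. Let $q$ be the least common denominator of $\alpha_0,\ldots,\alpha_g,H_1,\ldots,H_g$. Let $\delta$ be the absolute value of the discriminant of the monic integer polynomial $q^{2g+2}\Delta(\lambda/q)$. Assume that $q=1$ or $\delta\neq0$, and put
\begin{equation}\label{W}
W=\begin{cases}g+1,&q=1,\\(g+1)\big(1+(q\delta)^{3g+3}\big),&q>1.\end{cases}
\end{equation}

\begin{theorem}[Minimum principle]\label{minimum}
Let $p$ be a prime and let $t_n\neq0$. If $v(t_{n+2k})\geq v(t_n)$ for $|k|\leq W$, then this inequality holds for all $k\in\Z$.
\end{theorem}

\begin{proof}
We first remove the zero terms. The Laurent polynomials of Theorem \ref{laurent} are nonzero, because they are positive when all data equal $1$. By Baire's theorem, the data in $\Q_p$ for which no term vanishes are dense. A small perturbation preserves the finitely many inequalities in the hypothesis, the integrality of $q\alpha_j$ and $qH_s$, and the value $v(\delta)$. The conclusion passes to the limit. So we may assume that the data lie in $\Q_p$ and that no term vanishes.

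If $p\nmid q$, apply Proposition \ref{support} with $\beta=0$.

Let $p\mid q$. The scaled sequence $\tilde t_m=q^{\lfloor m^2/4\rfloor}t_m$ has integral invariants, and its parameters are divisible by $p$. We have
\[
v(\tilde t_{n+2k})=v(t_{n+2k})+\theta(k),\qquad\theta(k)=v(q)\big(\lfloor n^2/4\rfloor+nk+k^2\big).
\]
So $\tilde t$ satisfies condition (a) of Proposition \ref{support} with $\beta=nv(q)$, and $n$ is regular for it. Let $\nu$ be its Newton polygon and let $r$ be given by Proposition \ref{period}. Since $p^{v(\delta)+1}\leq q\delta$, we have $r+g+1\leq W$.

The function $\nu_0=\nu-\theta$ satisfies $\nu_0(k)\leq v(t_{n+2k})$, with equality at regular indices. It is concave between consecutive regular indices, whose gaps are at most $g+1$. The hypothesis therefore gives $\nu_0(k)\geq\nu_0(0)=v(t_n)$ for $|k|\leq r$.

The affine function $\nu_0(k+r)-\nu_0(k)$ is thus nonnegative at $k=0$ and nonpositive at $k=-r$. So it is nonnegative for $k\geq0$ and nonpositive for $k\leq-r$. It follows that $\nu_0(k)\geq v(t_n)$ for all $k$.
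\end{proof}

\begin{theorem}\label{main}
Let $(t_n)$ be an $R_{2g+3}$-sequence with rational data such that $q=1$ or $\delta\neq0$.
\begin{enumerate}
\item[(i)] Let $t_0,t_1$ be integers in which every prime occurs with exponent at most $e$. Then $(t_n)$ is an integer sequence if and only if
\[
t_n\in\Z\quad\text{for}\quad-2W(e+1)\leq n\leq2W(e+1)+1.
\]
\item[(ii)] Let $q=1$ and $\gcd(\alpha_0,\ldots,\alpha_g)=1$. Let $t_0,\ldots,t_{2g+1}$ be integers, and put $\Gamma_i=\gcd(t_i,t_{i+2},\ldots,t_{i+2g})$. Then $(t_n)$ is an integer sequence if and only if
\[
t_{i+2k}\in\Gamma_i\Z\quad\text{for}\quad i=0,1,\quad-g-1\leq k\leq2g+1.
\]
In that case any $g+1$ successive terms of parity $i$ have greatest common divisor $\Gamma_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Only sufficiency needs proof. Fix $p$ and $i\in\{0,1\}$, and put
\[
x_l=\min\{v(t_{i+2k}):|k|\leq lW\}.
\]
Then $e\geq x_0\geq\cdots\geq x_{e+1}\geq0$, so $x_l=x_{l+1}$ for some $l\leq e$. Apply Theorem \ref{minimum} at an index where $x_l$ is attained. It shows that every term of parity $i$ has valuation at least $x_l\geq0$.

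(ii) For sufficiency, apply Theorem \ref{minimum} at a term of least valuation among $t_i,t_{i+2},\ldots,t_{i+2g}$.

Conversely, let $(t_n)$ be an integer sequence, and let $t_n$ have the least valuation among all terms of parity $i$. If no term vanishes, Proposition \ref{support} with $\beta=0$ gives $v(b_n)=v(c_n)=0$. So the least valuation is attained again within $g+1$ steps on each side. This conclusion involves finitely many terms, so it holds in general by the perturbation used above. By induction, the least valuation is attained among any $g+1$ successive terms of parity $i$. As $p$ is arbitrary, the remaining assertions follow.
\end{proof}

\begin{remark}
For $q>1$ the bound \eqref{W} is far too large for practical use; its point is that integrality is decidable. When $q>1$ and $\delta=0$, the proof still settles every prime $p\nmid q$, with $W=g+1$. We have no criterion at the primes dividing $q$ in this case.
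\end{remark}

\section{Construction of integer sequences}\label{s4}

\subsection{Clearing denominators by a gauge}

\begin{lemma}\label{exists}
A solution of \eqref{odd} in $\Q_p$ without zero terms, with integral parameters and invariants, has a regular even index.
\end{lemma}

\begin{proof}
Let $\kappa_n$ be the least $v(\rho)\geq0$ for which $\rho^{g+1}a_n(\lambda/\rho)$ is integral. It is a multiple of $1/(g+1)!$, so we can choose an even $n$ with $\kappa=\kappa_n$ minimal. Suppose that $\kappa>0$, and apply \eqref{scale} with a factor in $\Cp$ of valuation $\kappa$. For the new sequence, $n$ is regular, $\bar h=\lambda^g$ and $\bar G=0$.

Take $\beta$ as in Proposition \ref{support}(c), and pass to the integral matrix $L_n^B$. The eigenvalue $cf^++d$ reduces to a root of $\eta^2=\lambda^{g+1}\eta$ of degree less than $g$, that is, to zero. So $\bar a\bar f^+=\bar b$, and $D_k(\bar f^+)=0$ for $k>g+1$. Thus equality in \eqref{line} holds for a largest $k\geq0$.

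At $n'=n+2k$ we have $-v(c_{n'})\leq\beta<v(b_{n'})$. By \eqref{char}, $\bar a_{n'}\bar d_{n'}=0$, and so $\bar a_{n'}=\lambda^{g+1}$. For the original sequence this means $\kappa_{n'}<\kappa$, a contradiction.
\end{proof}

\begin{theorem}\label{gauge}
Let $(t_n)$ be a rational solution of $R_{2g+3}$ without zero terms, with integer parameters and invariants. Then $AB^{\lfloor n/2\rfloor}t_n$ is an integer sequence for some nonzero rational $A$ and $B$.
\end{theorem}

\begin{proof}
By Theorem \ref{laurent}, only finitely many primes occur in denominators. For each of them, choose a regular even index $n_p$ and put $\beta_p=v(b_{n_p})$. Apply the gauge with $B=\prod p^{-\beta_p}$. By Proposition \ref{support}, $t_{n_p}$ now has the least $p$-adic valuation among the even terms, and $L_{n_p}$ is $p$-integral. By Lemma \ref{opposite}, the valuations of the odd terms are bounded below as well. So one factor $A$ clears all denominators.
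\end{proof}

\subsection{Sequences with a unit term}

Take $3g+3$ variables
\[
H_1,\ldots,H_g,\quad B_1,\ldots,B_g,\quad C_1,\ldots,C_g,\quad\gamma,\ t_1,\ t_{-1},
\]
and put
\[
b=\gamma t_1^2+\sum_{i=1}^gB_i\lambda^i,\qquad c=\gamma t_{-1}^2+\sum_{i=1}^gC_i\lambda^i,\qquad a=\lambda h-d.
\]
Here $\deg d<g$ and $d(0)=-\gamma t_1t_{-1}$. The condition $\deg(ad+bc)\leq g+1$ determines the other coefficients of $d$, from the top down, as integer polynomials in the variables. Then \eqref{char} defines $G$, and hence the $\alpha_j$. With $t_0=1$, the formulas of Lemmas \ref{hankel} and \ref{opposite} at $n=0$ define all $t_n$. All these quantities are integer polynomials in the variables.

\begin{theorem}\label{param}
The polynomials $t_n$ satisfy $R_{2g+3}$ with parameters $\alpha_j$ and invariants $H_s$. Conversely, consider an integer solution without zero terms, with integer parameters and invariants, $t_0=1$ and $\gcd(t_{-1},t_1)=1$. It is obtained from integer values of the variables.
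\end{theorem}

\begin{proof}
Take the generic solution with $t_0=1$, over the field $\Q(t_1,\ldots,t_{2g+2},\alpha_0,\ldots,\alpha_g)$ of transcendence degree $3g+3$. By \eqref{char} and \eqref{zero}, its matrix $L_0$ has the form just described. The resulting $3g+3$ quantities generate the field, so they are algebraically independent. This proves the first assertion.

For the second, $L_0$ is integral at every prime by Proposition \ref{support}. Since $\gamma t_1^2$ and $\gamma t_{-1}^2$ are integers, so is $\gamma$.
\end{proof}

\begin{remark}
For $q=1$, the value $W=g+1$ in Theorem \ref{minimum} cannot be lowered. Choose integer values with $\gamma\equiv t_1\equiv1$ and $B_i\equiv0\pmod{p^g}$ such that $t_1,\ldots,t_{2g+2}\neq0$. Then $f^+\equiv\lambda^{-g-1}+O(\lambda^{-g-2})\pmod{p^g}$. So $p^g$ divides $t_2,t_4,\ldots,t_{2g}$, while $p\nmid t_{2g+2}$. After the gauge with $B=1/p$, the term $t_0$ has the least valuation among $t_{2k}$ for $|k|\leq g$, but $v(t_{2g+2})<0$.
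\end{remark}

\subsection{The case $g=1$}

Here $B_1=t_2$ and $C_1=t_{-2}$, and \eqref{char} gives
\[
\alpha_1=\gamma t_1t_{-1}-t_2t_{-2},\qquad\alpha_0=H_1t_2t_{-2}-\gamma\big(t_2t_{-1}^2+t_{-2}t_1^2\big).
\]
Any nonzero integers $t_{\pm1},t_{\pm2}$ and any integers $\gamma,H_1$ give an integer Somos-5 sequence with $t_0=1$.

On the other hand, take $\alpha_0=\alpha_1=1$ and $(t_{-2},\ldots,t_2)=(2,2,1,1,1)$. Then $H_1=5$ is an integer, but $t_3=3/2$ and $t_4=5/4$. In agreement with Theorem \ref{gauge}, multiplication by $2^{\lfloor n/2\rfloor}$ gives the integer sequence $1,1,1,1,2,3,5,\ldots$

\subsection{The case $g=2$}

Here $B_2=t_2$, $C_2=t_{-2}$ and $d=-t_2t_{-2}\lambda-\gamma t_1t_{-1}$. The four neighbours $t_{\pm1},t_{\pm2}$ of $t_0=1$ are again free, whereas \cite[Proposition 3.6]{Sv2} needs three consecutive terms equal to $\pm1$.

As a check, take $(H_1,H_2)=(11,20)$, $t_{\pm1}=1$ and $b=c=\lambda^2+9\lambda+8$. Then $d=-\lambda-8$ and $G=\lambda^2+12\lambda+32$, so $\alpha_0=\alpha_1=\alpha_2=1$. The series $f^+$ has coefficients $1,-2,9,-66,554,\ldots$, and its first Hankel determinants are $1,5,61$. These are the terms $t_2,t_4,t_6$ of the $R_7$-sequence with $t_{-3}=\cdots=t_3=1$, which continues $5,13,61,185$.

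\section{Equations of even order}\label{s5}

Given the parameters of \eqref{even}, put $\alpha_j=-\hat\alpha_{j-1}$ for $1\leq j\leq g$. Formula \eqref{H} does not contain $\alpha_0$, so it defines $H_1,\ldots,H_g$. Taking $n=-1$ shows that they are Laurent polynomials in the data of $R_{2g+2}$.

\begin{theorem}\label{evenorder}
The functions $H_1,\ldots,H_g$ are invariants of $R_{2g+2}$. Every solution of $R_{2g+2}$ without zero terms solves $R_{2g+3}$ with
\begin{equation}\label{alpha0}
\alpha_0=\hat\alpha_g^2+\sum_{s=1}^g\hat\alpha_{s-1}H_s.
\end{equation}
With these $\alpha_j$ and $H_s$, Theorems \ref{minimum} and \ref{main} hold for $R_{2g+2}$-sequences with rational data.
\end{theorem}

\begin{proof}
Put
\[
E_n=U_{n,n+2g}+\ell(T_{n,n+2g}/z),\qquad w_n=\frac{t_{n+1}t_{n+2g+1}}{t_{n+2}t_{n+2g}}.
\]
Equation \eqref{even} reads $E_n=\hat\alpha_gw_n$. Let $O_n=U_{n,n+2g+1}-\ell(T_{n,n+2g+1})$, with $\alpha_0$ arbitrary for the moment. The two expansions \eqref{T} of $T_{n,n+2g+2}$ give
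\[
O_{n+1}-O_n=u_{n+1}E_{n+2}-u_{n+2g}E_n.
\]
This vanishes, because $u_{n+1}w_{n+2}=u_{n+2g}w_n$. Since $\alpha_0$ enters $O_n$ as an additive constant, one value of $\alpha_0$ makes all $O_n$ zero. So \eqref{odd} holds, and the $H_s$ are invariants by Proposition \ref{trace}.

To find this value, note that $\chi(\e_{m+2})=u_m\chi(\e_m)$, and that \eqref{T} gives
\[
T_{n,n+2g}=z\sum_{i=0}^{g-1}T_{n,n+2i+1}\,u_{n+2i+2}u_{n+2i+4}\cdots u_{n+2g-2},
\]
where the product is empty for $i=g-1$. Hence
\[
\chi(Y\e_n)=\frac{\chi(\e_{n+1})E_n}{u_nu_{n+2}\cdots u_{n+2g-2}}=\frac{E_n}{w_n}\chi(\e_n)=\hat\alpha_g\chi(\e_n).
\]
Applying $\chi$ to $Y^2-H(J)Y-G(J^2)=0$ gives $G(0)=\hat\alpha_g^2$, which is \eqref{alpha0}.

The proofs of Theorems \ref{minimum} and \ref{main} now apply without change. In the perturbation step we perturb the data of $R_{2g+2}$ and use Theorem \ref{laurent} for even $N$.
\end{proof}

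\begin{remark}
By \eqref{alpha0}, we have $q=1$ exactly when all $\hat\alpha_j$ and $H_s$ are integers. In that case the $\alpha_j$ are coprime exactly when the $\hat\alpha_j$ are. For $g=1$, the right-hand side of \eqref{alpha0} is the quantity $\mathcal I$ that Hone and Swart \cite{HS} use for Somos-4.
\end{remark}

\end{document}
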